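\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
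\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}

\title{Kazhdan--Lusztig Immanants of Jacobi--Trudi,\\ Ribbon, and Flagged Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen and Pylyavskyy found a Littlewood--Richardson rule for Temperley--Lieb immanants of Jacobi--Trudi matrices. Their method has since given Schur positivity of these immanants on ribbon decomposition matrices, and key positivity on flagged Jacobi--Trudi matrices. We treat all three problems for the whole dual canonical basis. First, each Schur coefficient of each Kazhdan--Lusztig immanant of a generalized Jacobi--Trudi matrix counts the Yamanouchi fillings that satisfy an explicit linear-algebraic analogue of column strictness. Second, each Kazhdan--Lusztig immanant of a ribbon decomposition matrix equals such an immanant of a generalized Jacobi--Trudi matrix. This proves two Schur positivity conjectures of Nguyen and Pylyavskyy. Third, the key positivity theorem of Paten and Woodruff holds for all Kazhdan--Lusztig immanants.
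\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The ring of polynomials in the entries of a matrix has a distinguished basis, dual to Lusztig's canonical basis \cite{Lus90}. By work of Du \cite{Du} and Skandera \cite{Ska}, its elements are obtained by repeating rows and columns in the \emph{Kazhdan--Lusztig immanants} $\Imm_w$, one for each permutation $w$. The identity permutation gives the determinant. On a Jacobi--Trudi matrix the determinant is a skew Schur function, whose Schur expansion is described by the Littlewood--Richardson rule. Haiman \cite{Hai} and Rhoades--Skandera \cite{RS06} showed that every $\Imm_w$ is Schur positive on generalized Jacobi--Trudi matrices, but their argument does not give a set that the coefficients count.

For $321$-avoiding $w$, the polynomials $\Imm_w$ are the \emph{Temperley--Lieb immanants} of \cite{RS05}. In this case Nguyen and Pylyavskyy \cite[Theorem 6.2]{NP1} proved that the coefficients count Yamanouchi shuffle tableaux of a given Temperley--Lieb type. Nguyen, Nguyen and Woodruff \cite{NNW} recast that rule in terms of peelable tableaux.

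Shuffle tableaux have since been applied to two larger families of matrices. Paten and Woodruff \cite[Theorem 1.1]{PW} proved that Temperley--Lieb immanants of flagged Jacobi--Trudi matrices are key positive when the row partition is strict. Nguyen and Pylyavskyy \cite[Theorem 1.1]{NP2} proved that they are Schur positive on ribbon decomposition matrices, which include the Giambelli and Lascoux--Pragacz matrices. They conjectured the same for all Kazhdan--Lusztig immanants \cite[Conjecture 1.2]{NP2}, and for products of any number of complementary minors \cite[Section 2.2]{NP2}.

In this paper we drop the assumption that $w$ avoids $321$ in all three settings.
\begin{itemize}
\item Theorem \ref{thm:LR} is a Littlewood--Richardson rule for every $\Imm_w$ of every generalized Jacobi--Trudi matrix $(h_{\mu_i-\nu_j})$. The coefficient of $s_\lambda$ counts Yamanouchi fillings whose array of off-diagonal multiplicities is \emph{standard}. Like column strictness, this condition depends on neither $\mu$ nor $\lambda$. Its definition involves no Kazhdan--Lusztig polynomials.
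\item Theorem \ref{thm:ribbon} identifies every $\Imm_w$ of a ribbon decomposition matrix with a Kazhdan--Lusztig immanant of a generalized Jacobi--Trudi matrix. Both conjectures of \cite{NP2} follow.
\item Theorem \ref{thm:key} shows that every $\Imm_w$ is key positive on the flagged matrices of \cite{PW}.
\end{itemize}

The generality has a price. Standardness is decided by row reducing an explicit integer matrix, and we have no planar description of it. Our proofs also use the Kazhdan--Lusztig conjecture, proved in \cite{BB,BK}. For $321$-avoiding $w$, the rule of \cite{NP1} therefore remains both more explicit and more elementary.

Each theorem needs a different tool. For the first we work in category $\cO$, as Haiman did, and start from the multiplicity formula of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}. The main step is Lemma \ref{lem:cube}, an analogue for infinite-dimensional modules of the existence of good bases \cite{GZ,Mat}. For the second we place a ribbon decomposition matrix and a Jacobi--Trudi matrix in two charts around one point of a Grassmannian, and use the cyclic symmetry of the dual canonical basis proved by Rhoades \cite{Rho} and Lam \cite{Lam}. For the third we apply a vanishing theorem of Davis and Vilonen \cite{DV} on a product of three flag varieties. The idea of detecting key positivity by cohomology vanishing against Demazure atoms comes from the theory of excellent filtrations \cite{vdK}.

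Section \ref{sec:def} fixes notation. Section \ref{sec:arrays} introduces standard arrays, and Section \ref{sec:LR} proves the counting rule. Sections \ref{sec:ribbon} and \ref{sec:flag} treat ribbon and flagged matrices. The proofs of their main theorems do not use Sections \ref{sec:arrays} and \ref{sec:LR}.

\section{Definitions}\label{sec:def}

A vector in $\ZZ^n$ is \emph{dominant} if it is weakly decreasing. We write $\NN=\{0,1,\ldots\}$ and $\rho=(n-1,\ldots,1,0)$, and we write $\eps_j$ for a unit vector. For $t\in S_n$ we put $\nu^t=(\nu_{t(1)},\ldots,\nu_{t(n)})=t^{-1}\nu$. Inequalities between vectors are componentwise.

\subsection{Kazhdan--Lusztig immanants}

Let $P_{u,v}$ be the Kazhdan--Lusztig polynomials of $S_n$, and let $w_0$ be its longest element. For an $n\times n$ matrix $X$, set
\[
\Imm_w(X)=\sum_{t\ge w}c_{w,t}\,x_{1,t(1)}\cdots x_{n,t(n)},
\qquad c_{w,t}=(-1)^{\ell(t)-\ell(w)}P_{w_0t,w_0w}(1).
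\]
A \emph{generalized submatrix} of a rectangular matrix is given by a weakly increasing list of rows and a weakly increasing list of columns. A \emph{generalized immanant} of a matrix of variables is a nonzero Kazhdan--Lusztig immanant of a square generalized submatrix. The empty submatrix gives $1$. These polynomials form the dual canonical basis \cite{Du,Bru,Ska}.

\begin{lemma}\label{lem:block}
Split $[n]$ into intervals. Let $X_1,\ldots,X_r$ be the corresponding diagonal blocks of $X$, and let $W\subseteq S_n$ be the subgroup preserving each interval. Suppose that $x_{1,t(1)}\cdots x_{n,t(n)}=0$ for all $t\notin W$. Then $\Imm_w(X)=0$ for $w\notin W$, and $\Imm_w(X)=\prod_i\Imm_{w_i}(X_i)$ for $w=(w_1,\ldots,w_r)\in W$.
\end{lemma}

\begin{proof}
The subgroup $W$ is a lower Bruhat ideal, which gives the first claim. The triangular matrix $(c_{w,t})$ is inverse to $(P_{w,t}(1))$ by \cite[Theorem 3.1]{KL}, and this remains true after restricting both to $W$. On $W$ the latter matrix is the tensor product of the matrices for the factors. Hence so is the former.
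\end{proof}

\subsection{Three families of matrices}

For dominant $\mu,\nu\in\ZZ^n$, the \emph{generalized Jacobi--Trudi matrix} is $A_{\mu,\nu}=(h_{\mu_i-\nu_j})$, with $h_0=1$ and $h_r=0$ for $r<0$. Adding one constant to all parts of $\mu$ and $\nu$ does not change it. For a \emph{flag} $f=(1\le f_1\le\cdots\le f_n)$, the \emph{flagged Jacobi--Trudi matrix} is
\[
A^f_{\mu,\nu}=\bigl(h_{\mu_i-\nu_j}(x_1,\ldots,x_{f_i})\bigr).
\]

The cell in row $i$ and column $j$ has content $j-i$. An \emph{infinite ribbon} $R$ has one cell $r_c$ of each content $c\in\ZZ$, with $r_{c-1}$ directly left of or directly below $r_c$. We call $c$ \emph{horizontal} in the first case and \emph{vertical} in the second. For $a<b$, let $s_{[a,b)}$ be the skew Schur function of $\{r_a,\ldots,r_{b-1}\}$. Put $s_{[a,a)}=1$, and $s_{[a,b)}=0$ for $a>b$.

The copies $R+(k,k)$ tile the plane. A skew shape $\theta$ is \emph{compatible} with $R$ if it meets each copy in a connected or empty set. Let $[a_1,b_1),\ldots,[a_n,b_n)$ be the sets of contents of the nonempty intersections, in order of increasing $k$. The \emph{ribbon decomposition matrix} of \cite{NP2}, a special case of the matrices of Hamel and Goulden \cite{HG}, is
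\[
A_{\theta,R}=\bigl(s_{[a_j,b_i)}\bigr)_{i,j=1}^n .
\]

\subsection{Key polynomials and atoms}

The Demazure operators are
\[
\pi_jF=\frac{x_jF-x_{j+1}\,s_jF}{x_j-x_{j+1}},
\]
where $s_j$ exchanges $x_j$ and $x_{j+1}$. Write $\gamma\in\ZZ^n$ as $u\lambda$ with $\lambda$ dominant and $u$ of minimal length, and let $u=s_{j_1}\cdots s_{j_r}$ be a reduced word. The \emph{key polynomial} and the \emph{atom} of $\gamma$ are
\[
\kappa_\gamma=\pi_{j_1}\cdots\pi_{j_r}x^\lambda,\qquad
\cA_\gamma=(\pi_{j_1}-1)\cdots(\pi_{j_r}-1)x^\lambda .
\]
A polynomial is \emph{key positive} if it is a nonnegative combination of key polynomials. Each $\pi_j$ sends key polynomials to key polynomials.

\section{Standard arrays}\label{sec:arrays}

A \emph{filling of shape} $\sigma\in\ZZ^n$ consists of $n$ weakly increasing rows of positive integers, of lengths $\sigma_1,\ldots,\sigma_n$. There is no condition on columns, and there are no fillings if some $\sigma_k$ is negative. A filling is \emph{Yamanouchi} if, for all $j$ and $k$, the number of entries $j+1$ in rows $1,\ldots,k$ is at most the number of entries $j$ in rows $1,\ldots,k-1$. This is the usual lattice word condition. It forces the entries of row $k$ to be at most $k$.

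An \emph{array} is a family $m=(m_{jk})_{1\le j<k\le n}$ of nonnegative integers. In the array of a Yamanouchi filling, $m_{jk}$ is the number of entries $j$ in row $k$. Define the \emph{weight} $\beta(m)\in\ZZ^n$ and the vector $\varphi(m)\in\NN^{n-1}$ by
\[
\beta(m)=\sum_{j<k}m_{jk}(\eps_j-\eps_k),\qquad
\varphi_j(m)=\max_{j<k\le n}\Bigl(\sum_{l\ge k}m_{jl}-\sum_{l>k}m_{j+1,l}\Bigr).
\]
For a partition $\lambda$ with at most $n$ parts, put $g(\lambda)=(\lambda_1-\lambda_2,\ldots,\lambda_{n-1}-\lambda_n)$. The following correspondence is classical.

\begin{lemma}\label{lem:companion}
The following sets are in bijection:
\begin{enumerate}
\item[(a)] Yamanouchi fillings of shape $\sigma$ and content $\lambda$;
\item[(b)] semistandard tableaux of shape $\lambda$ and content $\sigma$;
\item[(c)] arrays $m$ with $\beta(m)=\lambda-\sigma$ and $\varphi(m)\le g(\lambda)$.
\end{enumerate}
The tableau corresponding to $m$ has $m_{jk}$ entries $k$ in row $j$, for $j<k$.
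\end{lemma}

\begin{proof}
Record the diagonal multiplicities $m_{jj}$ as well. Both the Yamanouchi condition in (a) and column strictness in (b) read
\[
\sum_{j<l\le k}m_{j+1,l}\le\sum_{j\le l<k}m_{jl}\qquad(j<k).
\]
After substituting $m_{jj}=\lambda_j-\sum_{l>j}m_{jl}$, these inequalities become $\varphi(m)\le g(\lambda)$. The case $k=j+1$ gives $m_{11}\ge\cdots\ge m_{nn}=\lambda_n\ge0$, so the diagonal multiplicities are automatically nonnegative. The condition on $\sigma$ becomes $\beta(m)=\lambda-\sigma$.
\end{proof}

Let $Y=(y_{jk})$ be the generic upper unitriangular $n\times n$ matrix. Grade $\CC[Y]$ by giving $y^m=\prod y_{jk}^{m_{jk}}$ the weight $\beta(m)$. For $C\subseteq[n]$, let $Y_C$ be the minor of $Y$ in rows $1,\ldots,|C|$ and columns $C$.

\begin{definition}
Given an array $m$, let $\lambda$ be the partition with $g(\lambda)=\varphi(m)$ and $\lambda_n=0$. Put $D_m=\prod_C Y_C$, where $C$ runs over the columns of the tableau of shape $\lambda$ corresponding to $m$.
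\end{definition}

Let $\partial_j=\sum_{k>j}y_{j+1,k}\,\partial/\partial y_{jk}$, where $y_{j+1,j+1}=1$. This derivation comes from adding a multiple of row $j+1$ to row $j$.

\begin{lemma}\label{lem:basis}
The $D_m$ form a basis of $\CC[Y]$. For $g\in\NN^{n-1}$, those with $\varphi(m)\le g$ form a basis of
\[
K^g=\{F\in\CC[Y] : \partial_j^{\,g_j+1}F=0\text{ for all }j\}.
\]
\end{lemma}

\begin{proof}
Order monomials lexicographically, with $y_{12}>y_{13}>\cdots>y_{1n}>y_{23}>\cdots$. The leading term of $Y_C$ is its diagonal term, so that of $D_m$ is $y^m$. Each $D_m$ is homogeneous and the weight spaces are finite-dimensional, so the first claim follows.

We have $\partial_jY_C=0$ unless $|C|=j$, and $\partial_j^2Y_C=0$ always. Exactly $\varphi_j(m)$ factors of $D_m$ have size $j$. Hence $D_m\in K^g$ whenever $\varphi(m)\le g$.

It remains to compare dimensions. Let $\mathfrak n$ be the Lie algebra of strictly upper triangular matrices, with Chevalley generators $e_j$. Left translation makes $e_j$ act on $\CC[Y]$ as $-\partial_j$, and the pairing $(u,F)\mapsto(uF)(\mathrm{Id})$ identifies $\CC[Y]$ with the graded dual of $U(\mathfrak n)$. Choose $\lambda$ with $g(\lambda)=g$, and let $V_\lambda$ be the irreducible $\mathfrak{gl}_n$-module of highest weight $\lambda$. Its dual is generated by a lowest weight vector, with the presentation
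\begin{equation}\label{eq:presentation}
V_\lambda^*\cong U(\mathfrak n)\Big/\sum_jU(\mathfrak n)e_j^{\,g_j+1};
\end{equation}
see \cite[Section 2.6]{Hum}. The space $K^g$ is the annihilator of this left ideal, so $\dim K^g=\dim V_\lambda$. By Lemma \ref{lem:companion}, this is the number of arrays with $\varphi(m)\le g$.
\end{proof}

Now fix $\eta\in\ZZ^n$. Let $Z=(z_{kj})$ be the generic lower unitriangular matrix. Let $\delta_k$ be the minor of $ZY$ in rows and columns $k+1,\ldots,n$. It equals $1$ at $Z=\mathrm{Id}$, so
\[
\Phi_\eta=\prod_{k=1}^{n-1}\delta_k^{\,\eta_k-\eta_{k+1}-1}
\]
is a power series in the $z_{kj}$. Let $L_\eta\subseteq\CC[Y]$ be the span of its coefficients. The coefficient of $\prod z_{kj}^{m_{jk}}$ is homogeneous of weight $\beta(m)$.

\begin{definition}[Standard array]\label{def:standard}
For an array $m$, put $\gamma=\eta-\beta(m)$ and
\[
\psi_j(m)=\max\bigl(\varphi_j(m),\ \gamma_{j+1}-\gamma_j\bigr).
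\]
Order the arrays of a given weight by $\sum_j\psi_j(m)$, breaking ties by the lexicographic order on $y^m$. Denote this total order by $\prec$. The array $m$ is \emph{$\eta$-standard} if $L_\eta$ contains a polynomial of the form
\[
D_m+\sum_{m'\prec m}a_{m'}D_{m'},\qquad a_{m'}\in\CC .
\]
\end{definition}

Thus the $\eta$-standard arrays of weight $\beta$ are the pivots of one square integer matrix. Their number is the dimension of the weight $\beta$ part of $L_\eta$.

\begin{example}\label{exp:standard}
Let $\eta=(1,2,0)$. Then
\[
\Phi_\eta=\frac{1+z_{32}y_{23}+z_{31}y_{13}}
{\bigl(1+z_{21}y_{12}+(z_{21}z_{32}-z_{31})(y_{12}y_{23}-y_{13})\bigr)^2}.
\]
There are two arrays of weight $(1,0,-1)$, given by $y^m=y_{13}$ and $y^{m'}=y_{12}y_{23}$. We have
\[
D_m=y_{13},\quad\psi(m)=(2,0),\qquad D_{m'}=y_{12}y_{23}-y_{13},\quad\psi(m')=(2,1).
\]
The coefficient of $z_{31}$ is $2D_{m'}+D_m$, and the coefficient of $z_{21}z_{32}$ is $-2$ times this. So $m'$ is $\eta$-standard and $m$ is not.
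\end{example}

\section{Generalized Littlewood--Richardson rule}\label{sec:LR}

\begin{thm}\label{thm:LR}
Let $\mu,\nu\in\ZZ^n$ be dominant, let $w\in S_n$, and put $\eta=\nu^w$. If $w$ is not the longest permutation with $\nu^w=\eta$, then $\Imm_w(A_{\mu,\nu})=0$. Otherwise, for every partition $\lambda$, the coefficient of $s_\lambda$ in $\Imm_w(A_{\mu,\nu})$ is the number of Yamanouchi fillings of shape $\mu-\eta$ and content $\lambda$ whose array is $\eta$-standard.
\end{thm}

We work in the category $\cO$ of $\mathfrak{gl}_n$, restricted to modules with weights in $\ZZ^n$. Let $M(\eta)$, $\nabla(\eta)$ and $L(\eta)$ be the Verma, dual Verma and simple modules of highest weight $\eta-\rho$. We use the following facts; see \cite[Chapters 1, 3, 7 and 8]{Hum}.

\begin{itemize}
\item[(O1)] Every module in $\cO$ has finite length. The highest weight vector of $\nabla(\eta)$ generates a copy of $L(\eta)$.
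\item[(O2)] If $\mu$ is dominant, then $M(\mu)$ is projective.
\item[(O3)] Let $\nu$ be dominant. In the Grothendieck group, $\sum_{t\ge w}c_{w,t}[\nabla(\nu^t)]$ equals $[L(\nu^w)]$ if $w$ is the longest permutation giving the vector $\nu^w$, and equals $0$ otherwise.
\end{itemize}
Fact (O3) is the Kazhdan--Lusztig character formula \cite{BB,BK} combined with translation to the walls.

\begin{lemma}\label{lem:model}
There is an isomorphism $\nabla(\eta)\cong\CC[Y]$ under which $e_j$ acts as $-\partial_j$, the monomial $y^m$ has $\mathfrak{gl}_n$-weight $\eta-\rho-\beta(m)$, and $L(\eta)$ corresponds to $L_\eta$.
\end{lemma}

\begin{proof}
Let $B_-$ be the lower triangular group and $N$ the upper unitriangular group. The module $\nabla(\eta)$ is the space of regular functions $F$ on $B_-N$ that transform under left multiplication by $B_-$ through the character $\eta-\rho$. The Lie algebra acts by right translation. Send $F$ to the polynomial $F(Y^{-1})$. This gives the stated action and weights.

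On matrices of determinant one, the highest weight vector $F_0$ is the product over $k<n$ of the leading principal $k\times k$ minor raised to the power $\eta_k-\eta_{k+1}-1$. By (O1), the module $L(\eta)$ is spanned by the Taylor coefficients of $Z\mapsto F_0(Y^{-1}Z^{-1})$ at the identity. By Jacobi's complementary minor formula, this function is $\Phi_\eta$.
\end{proof}

Fix $\gamma\in\ZZ^n$, and put $g^0_j=\max(0,\gamma_{j+1}-\gamma_j)$. For $M\in\cO$ and $g\ge g^0$, let
\[
M^g=\{v\in M\text{ of weight }\gamma-\rho\ :\ e_j^{\,g_j+1}v=0\text{ for all }j\}.
\]

\begin{lemma}[cf.\ \cite{PRV}]\label{lem:exact}
For $g\ge g^0$, the functor $M\mapsto M^g$ is exact.
\end{lemma}

\begin{proof}
Choose $\lambda$ with $g(\lambda)=g$. The inequality $g\ge g^0$ makes $\gamma+\lambda$ dominant. Let $\mathfrak b$ be the upper triangular subalgebra. By \eqref{eq:presentation},
\[
M^g\cong\Hom_{\mathfrak b}(\CC_{\gamma+\lambda-\rho}\otimes V_\lambda^*,M)
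\cong\Hom_{\mathfrak{gl}_n}\bigl(M(\gamma+\lambda),M\otimes V_\lambda\bigr).
\]
The last expression is exact in $M$ by (O2).
\end{proof}

For $g\ge g^0$, put $J(g)=\{j:g_j>g_j^0\}$ and
\[
\gr^gM=M^g\Big/\sum_{j\in J(g)}M^{g-\eps_j}.
\]

\begin{lemma}\label{lem:cube}
The functor $\gr^g$ is exact, and $\dim M^g=\sum_{g^0\le h\le g}\dim\gr^hM$ for every $M\in\cO$.
\end{lemma}

\begin{proof}
Form the chain complex
\[
C_i(M)=\bigoplus_{I\subseteq J(g),\ |I|=i}M^{g-\eps_I},\qquad \eps_I=\sum_{j\in I}\eps_j,
\]
whose differential is the alternating sum of the inclusions. Then $H_0C(M)=\gr^gM$. By Lemma \ref{lem:exact}, a short exact sequence in $\cO$ gives a long exact sequence in homology. We claim that $H_iC(M)=0$ for all $i>0$ and all $M$.

First let $M$ be a dual Verma module. By Lemmas \ref{lem:basis} and \ref{lem:model}, the complex is a direct sum of subcomplexes, one for each $D_m$ in $M^g$. The summand of $D_m$ has one basis vector for each subset of $\{j\in J(g):\varphi_j(m)<g_j\}$. If this set is nonempty, the summand is the augmented chain complex of a simplex, and is exact. Otherwise it lies in degree $0$. So the claim holds for dual Verma modules.

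For general $M$ we use descending induction on $i$, the case $i\ge n$ being trivial. Let $i\ge1$, and assume that $H_{i+1}C$ vanishes on all of $\cO$. For every $\eta$ there is an exact sequence
\[
H_{i+1}C\bigl(\nabla(\eta)/L(\eta)\bigr)\longrightarrow H_iC(L(\eta))\longrightarrow H_iC(\nabla(\eta)).
\]
Its outer terms are zero. So $H_iC$ vanishes on simple modules, and by finite length it vanishes on all modules. This proves the claim.

The vanishing of $H_1C$ makes $\gr^g$ exact. Taking Euler characteristics gives
\[
\dim\gr^gM=\sum_{I\subseteq J(g)}(-1)^{|I|}\dim M^{g-\eps_I}.
\]
Summed over a box with lower corner $g^0$, these identities telescope to the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LR}]
If $\lambda$ has more than $n$ parts, the coefficient is zero and there are no fillings. Otherwise take $\gamma=\mu-\lambda$ and $g=g(\lambda)$. Since $\mu$ is dominant, $g\ge g^0$.

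By Lemmas \ref{lem:companion}, \ref{lem:basis} and \ref{lem:model}, the dimension of $\nabla(\nu^t)^g$ is the number of semistandard tableaux of shape $\lambda$ and content $\mu-\nu^t$. This is the coefficient of $s_\lambda$ in $\prod_ih_{\mu_i-\nu_{t(i)}}$. Now apply the exact functor $M\mapsto M^g$ to (O3). If $w$ is not longest, every Schur coefficient of $\Imm_w(A_{\mu,\nu})$ vanishes. If it is longest, the coefficient of $s_\lambda$ is $\dim L(\eta)^g$.

From now on, all arrays have weight $\eta-\gamma$. For such an array, $\psi(m)$ is the componentwise maximum of $\varphi(m)$ and $g^0$. So for $h\ge g^0$, the space $\nabla(\eta)^h$ has basis $\{D_m:\psi(m)\le h\}$, and $\gr^h\nabla(\eta)$ has basis $\{D_m:\psi(m)=h\}$.

Put $d_h=\dim\gr^hL(\eta)$. By Lemma \ref{lem:cube}, the map $\gr^hL(\eta)\to\gr^h\nabla(\eta)$ is injective. Choose a basis of its image with distinct $\prec$-largest terms, and lift it to $L(\eta)^h$. Lifting only adds terms $D_{m'}$ with $\psi(m')\le h$ and $\psi(m')\ne h$. These precede every array with $\psi=h$. Hence at least $d_h$ standard arrays have $\psi=h$.

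For large $h$, the space $L(\eta)^h$ is the whole weight space. So by Lemma \ref{lem:cube}, the sum of all $d_h$ is the dimension of that weight space, which is the total number of standard arrays. Therefore exactly $d_h$ standard arrays have $\psi=h$, and
\[
\dim L(\eta)^g=\sum_{g^0\le h\le g}d_h=\#\{m\text{ standard}:\varphi(m)\le g\}.
\]
Since $\eta-\gamma=\lambda-(\mu-\eta)$, Lemma \ref{lem:companion} identifies these arrays with the required fillings.
\end{proof}

\begin{example}
Let $\mu=(3,3,1)$, $\nu=(2,1,0)$ and $w=213$, so that $\eta=(1,2,0)$. The Yamanouchi fillings of shape $(2,1,1)$ and content $(3,1)$ are $11\,|\,2\,|\,1$ and $11\,|\,1\,|\,2$. Their arrays are $m$ and $m'$ from Example \ref{exp:standard}, so only the second is counted. This agrees with
\[
\Imm_{213}(A_{\mu,\nu})=h_2h_1^2-h_3h_1=s_{(3,1)}+s_{(2,2)}+s_{(2,1,1)}.
\]
\end{example}

\begin{remark}
When the parts of $\lambda$ are far apart, $L(\eta)^g$ is a full weight space. A purely diagrammatic description of the standard arrays for all $\eta$ would thus give a positive combinatorial formula for the character of every simple highest weight $\mathfrak{gl}_n$-module with integral weights. We do not have such a description.
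\end{remark}

\section{Ribbon decomposition matrices}\label{sec:ribbon}

\begin{thm}\label{thm:ribbon}
Let $\theta$ be a skew shape compatible with an infinite ribbon $R$. Every nonzero Kazhdan--Lusztig immanant of $A_{\theta,R}$ equals $\Imm_u(A_{\mu,\nu})$ for some permutation $u$ and some dominant $\mu,\nu$. In particular, all Kazhdan--Lusztig immanants of $A_{\theta,R}$ are Schur positive.
\end{thm}

The matrix $A_{\mu,\nu}$ is usually larger than $A_{\theta,R}$. We pass from one to the other through a Grassmannian.

\subsection{Changing charts}

Let $E$ be a finite linearly ordered set, and let $0<k<|E|$. Let $\mathcal R(k,E)=\bigoplus_d\mathcal R_d$ be the homogeneous coordinate ring of the Grassmannian of $k$-planes in $\CC^E$. It is generated by the Pl\"ucker coordinates $\Delta_I$, where $I\subseteq E$ has size $k$ and is listed in increasing order. The relations among them depend only on the cyclic order of $E$. Let $\cB_d(k,E)$ be the dual canonical basis of $\mathcal R_d$.

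Let $S\subseteq E$ be a cyclic interval of size $k$. List $E$ in cyclic order as
\[
\mathsf r_k,\ldots,\mathsf r_1,\mathsf c_1,\ldots,\mathsf c_l,\qquad S=\{\mathsf r_1,\ldots,\mathsf r_k\}.
\]
Let $X^S$ be a matrix of variables with rows $\mathsf r_1,\ldots,\mathsf r_k$ and columns $\mathsf c_1,\ldots,\mathsf c_l$, in that order. Restriction to the chart $\Delta_S=1$ is a ring homomorphism $F\mapsto F|_S$ to $\CC[X^S]$. It is injective on each $\mathcal R_d$ and is given by
\begin{equation}\label{eq:chart}
\Delta_I|_S=\det X^S_{S\setminus I,\ I\setminus S}.
\end{equation}

\begin{thm}\label{thm:chart}
For every cyclic interval $S$ of size $k$, an element $F\in\mathcal R_d$ belongs to $\cB_d(k,E)$ if and only if $F|_S$ is a generalized immanant of $X^S$.
\end{thm}

This theorem combines known results, as follows. For the initial interval $S$, restriction is the usual embedding of $\mathcal R_d$ in the coordinate ring of the unitriangular group. It sends $\cB_d(k,E)$ into the dual canonical basis of that ring \cite{Lus90}. The subring $\CC[X^S]$ is the one attached to the longest Grassmannian permutation. It is spanned by dual canonical basis elements, which are characterized by bar invariance and triangularity with respect to its PBW basis \cite{Kim}. Its quantization is the algebra of quantum matrices, with the entries as PBW generators \cite[Section 12]{GLS}. These basis elements are therefore the generalized immanants \cite{Du,Bru,Ska}. This gives ``only if''. The converse follows because a basis element in the span of a subset of the basis belongs to that subset. Finally, the automorphism of $\mathcal R(k,E)$ that rotates the indices of the $\Delta_I$ permutes $\cB_d(k,E)$, by \cite[Proposition 5.5]{Rho} and \cite{Lam}. This gives all other intervals $S$.

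The next proposition extends one direction of Theorem \ref{thm:chart} to subsets that are not intervals.

\begin{prop}\label{prop:pivot}
Let $I\subseteq E$ have size $k$. Let $\mathsf r_1,\ldots,\mathsf r_n\in I$ and $\mathsf c_1,\ldots,\mathsf c_n\in E\setminus I$ be distinct elements that occur in the cyclic order $\mathsf r_n,\ldots,\mathsf r_1,\mathsf c_1,\ldots,\mathsf c_n$. Then for every $w\in S_n$,
\[
F=\Imm_w\bigl(\Delta_{(I\setminus \mathsf r_i)\cup \mathsf c_j}\bigr)_{i,j=1}^n\in\cB_n(k,E).
\]
\end{prop}

\begin{proof}
We use induction on $|E|$. If $|E|=2n$, then $I$ is a cyclic interval and $F|_I=\Imm_w(X^I)$, so Theorem \ref{thm:chart} applies. Otherwise choose $e\in E$ different from all $\mathsf r_i$ and $\mathsf c_j$.

\textit{Case 1:} $e\notin I$. Let $F'\in\cB_n(k,E\setminus e)$ be the element given by the same formula. Choose a cyclic interval $S$ of $E$, of size $k$, that avoids $e$. It is also a cyclic interval of $E\setminus e$, and its matrix there is $X^S$ with column $e$ deleted. By \eqref{eq:chart}, we have $F|_S=F'|_S$.

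\textit{Case 2:} $e\in I$. Let $F'\in\cB_n(k-1,E\setminus e)$ be the element given by the formula for $I\setminus e$. Choose a cyclic interval $S$ of $E$, of size $k$, that contains $e$. Then $S\setminus e$ is a cyclic interval of $E\setminus e$, and its matrix is $X^S$ with row $e$ deleted. By \eqref{eq:chart}, we have $F|_S=F'|_{S\setminus e}$.

In both cases, Theorem \ref{thm:chart} applied to $F'$ shows that $F|_S$ is a generalized immanant of a submatrix of $X^S$. It is then a generalized immanant of $X^S$. A second application of the theorem gives $F\in\cB_n(k,E)$.
\end{proof}

\subsection{Endpoints of ribbons}

\begin{lemma}\label{lem:ends}
Let $\theta$ be connected and compatible with $R$, with set of contents $[p,q)$. The copies of $R$ that meet $\theta$ are consecutive, and there are indices $k_0,k_1$ with the following properties.
\begin{enumerate}
\item[(a)] We have $a_1>\cdots>a_{k_0}=p$ and $a_{k_0}<\cdots<a_n$. The integer $a_k$ is horizontal for $k<k_0$ and vertical for $k>k_0$.
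\item[(b)] We have $b_1<\cdots<b_{k_1}=q$ and $b_{k_1}>\cdots>b_n$. The integer $b_k$ is vertical for $k<k_1$ and horizontal for $k>k_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\langle c,k\rangle=r_c+(k,k)$. A skew shape is convex in the componentwise order on cells. So its cells of content $c\in[p,q)$ are the $\langle c,k\rangle$ with $k$ in some interval $[\lo(c),\hi(c)]$. The cells of contents $c-1$ and $c$ in the plane form a chain:
\begin{align*}
\cdots<\langle c-1,k\rangle<\langle c,k\rangle<\langle c-1,k+1\rangle<\cdots&\quad\text{if $c$ is horizontal},\\
\cdots<\langle c,k\rangle<\langle c-1,k\rangle<\langle c,k+1\rangle<\cdots&\quad\text{if $c$ is vertical}.
\end{align*}
The shape $\theta$ meets this chain in an interval. Hence, for $p<c<q$, each of $\lo(c)-\lo(c-1)$ and $\hi(c)-\hi(c-1)$ lies in $\{0,-1\}$ if $c$ is horizontal, and in $\{0,1\}$ if $c$ is vertical. In particular the copies meeting $\theta$ are consecutive, and we number them $1,\ldots,n$.

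Taking $c=p$ and $c=q$ shows that the extreme diagonals have one cell each. Put $k_0=\lo(p)=\hi(p)$ and $k_1=\lo(q-1)=\hi(q-1)$. For $k<k_0$, the integer $a_k$ is the first place where $\lo$ drops to $k$. For $k>k_0$, it is the first place where $\hi$ rises to $k$. This proves (a). For $k<k_1$, the integer $b_k$ is the last place where $\lo$ rises from $k$. For $k>k_1$, it is the last place where $\hi$ drops from $k$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ribbon}]
\textit{Case 1:} $\theta$ is connected. In the notation of Lemma \ref{lem:ends}, let $V$ be the set of vertical integers strictly between $p$ and $q$. Take
\[
E=\{p<p+1<\cdots<q<q'<\cdots<(p+1)'<p'\},\qquad S=\{p,\ldots,q\}.
\]
Specialize $X^S$ to the matrix $T$ with entry $h_{b-a}$ in row $b$ and column $a'$. Its rows and columns are both listed from $q$ down to $p$. So $T$ is unitriangular, and its square generalized submatrices are generalized Jacobi--Trudi matrices.

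Put $I=(S\setminus V)\cup V'$, where $V'=\{v':v\in V\}$, and put
\[
\mathsf r_i=\begin{cases}b_i&\text{if }b_i\notin V,\\ b_i'&\text{if }b_i\in V,\end{cases}
\qquad
\mathsf c_j=\begin{cases}a_j'&\text{if }a_j\notin V,\\ a_j&\text{if }a_j\in V.\end{cases}
\]
Then $\mathsf r_i\in I$ and $\mathsf c_j\notin I$. By Lemma \ref{lem:ends} and the inequalities $a_1<b_1$ and $a_n<b_n$, these elements occur in $E$ in the order
\[
a_{k_0+1},\ldots,a_n,\quad b_n,\ldots,b_{k_1},\quad b'_{k_1-1},\ldots,b'_1,\quad a'_1,\ldots,a'_{k_0}.
\]
Cyclically, this is $\mathsf r_n,\ldots,\mathsf r_1,\mathsf c_1,\ldots,\mathsf c_n$.

We claim that $\Delta_{(I\setminus\mathsf r_i)\cup\mathsf c_j}|_S$ specializes to $s_{[a,b)}$, where $a=a_j$ and $b=b_i$. If $a=b$, then \eqref{eq:chart} gives a principal minor of $T$, which is $1$. Otherwise it gives the minor with rows $(V\cup b)\setminus a$ and columns $(V\cup a)\setminus b$, where we omit primes.
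\begin{itemize}
\item Suppose $a>b$. The rows with labels at most $b$ are supported in the columns with labels at most $b$. There is one more such row than column, so the minor is $0$.
\item Suppose $a<b$. The row and column labels outside $[a,b]$ agree, and by unitriangularity they can be deleted. Let $v_1<\cdots<v_r$ be the elements of $V$ strictly between $a$ and $b$. What remains has rows $b,v_r,\ldots,v_1$ and columns $v_r,\ldots,v_1,a$. This is the Jacobi--Trudi determinant of the ribbon whose rows, from top to bottom, have contents $[v_r,b),\ldots,[a,v_1)$. It equals $s_{[a,b)}$.
\end{itemize}

By the claim, the element $F$ of Proposition \ref{prop:pivot} specializes to $\Imm_w(A_{\theta,R})$. By that proposition and Theorem \ref{thm:chart}, the polynomial $F|_S$ is a generalized immanant of $X^S$. So $F$ also specializes to a Kazhdan--Lusztig immanant of a generalized submatrix of $T$.

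\textit{Case 2:} $\theta$ is disconnected. By compatibility, each copy of $R$ meets at most one component. By Lemma \ref{lem:ends}, the components therefore split $[n]$ into intervals. The diagonal blocks of $A_{\theta,R}$ are the ribbon decomposition matrices of the components.

The components occupy disjoint intervals of contents, and contents from different components differ by at least two. So $s_{[a_j,b_i)}=0$ whenever the component of $j$ has larger contents than that of $i$. Consequently, if $t$ contributes a nonzero product of entries, each cycle of $t$ stays inside one block. By Lemma \ref{lem:block} and Case 1, the immanant is zero or a product $\prod_r\Imm_{u_r}(A_{\mu^{(r)},\nu^{(r)}})$.

Add a constant $N_r$ to all parts of $\mu^{(r)}$ and $\nu^{(r)}$, with $N_1\gg N_2\gg\cdots$, and concatenate. The resulting generalized Jacobi--Trudi matrix is block triangular. By Lemma \ref{lem:block}, the product is one of its immanants.

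In both cases, Schur positivity follows from \cite{Hai,RS06}, or from Theorem \ref{thm:LR}.
\end{proof}

\begin{example}
The Giambelli matrix of the shape $(2,2)$ gives
\[
\Imm_{21}\begin{pmatrix}s_{(2,1)}&s_{(2)}\\ s_{(1,1)}&s_{(1)}\end{pmatrix}
=h_2(h_1^2-h_2)
=\Imm_{213}\begin{pmatrix}h_2&h_2&h_3\\ h_1&h_1&h_2\\ 1&1&h_1\end{pmatrix}.
\]
The matrix on the right is $A_{(3,2,1),(1,1,0)}$.
\end{example}

Minors of an $n\times n$ matrix are \emph{complementary} if their row sets partition $[n]$ and their column sets partition $[n]$.

\begin{cor}\label{cor:minors}
A product of any number of complementary minors of $A_{\theta,R}$ is Schur positive.
\end{cor}

\begin{proof}
Minors belong to the dual canonical basis, which has nonnegative structure constants \cite[Theorem 14.4.13]{Lus93}. So a product of complementary minors of a generic matrix is a nonnegative combination of generalized immanants. Each of these uses every row and column once, and hence is some $\Imm_w$. Now apply Theorem \ref{thm:ribbon}.
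\end{proof}

\section{Flagged Jacobi--Trudi matrices}\label{sec:flag}

\begin{thm}\label{thm:key}
Let $\mu\in\ZZ^n$ be strictly decreasing, let $\nu\in\ZZ^n$ be dominant, and let $f$ be a flag. Then $\Imm_w(A^f_{\mu,\nu})$ is key positive for every $w\in S_n$.
\end{thm}

As observed in \cite{PW}, strictness cannot be dropped. For instance, $\mu=(1,1)$, $\nu=(1,0)$ and $f=(1,2)$ give the determinant $x_2=\kappa_{(0,1)}-\kappa_{(1,0)}$.

We deduce the theorem from an inequality for atoms in new variables $y_1,\ldots,y_n$. Square brackets denote the coefficient of a monomial.

\begin{prop}\label{prop:atom}
Let $\mu$ be strictly decreasing and $\nu$ dominant. For all $\gamma\in\ZZ^n$ and $w\in S_n$,
\begin{equation}\label{eq:atom}
\sum_{t\ge w}c_{w,t}\,[y^{\nu^t}]\bigl(y^\mu\cA_\gamma(y)\bigr)\ge0 .
\end{equation}
\end{prop}

\subsection{Hodge filtrations}

Let $G=SL_n$, let $B$ be its upper triangular subgroup, and let $X=G/B$. For a $B$-module $N$, put $\ch N=\sum_\xi(\dim N_{-\xi})\,y^\xi$, where $y_1\cdots y_n=1$. For finite-dimensional $N$, let $\cV(N)=G\times^BN$ be the associated vector bundle. Put $\cL_\xi=\cV(\CC_{-\xi})$. Thus $\cL_\xi$ is ample for strictly decreasing $\xi$, and $\omega_X=\cL_{-2\rho}$. Write $\Pi=\prod_{i<j}(1-y_i/y_j)$. The Borel--Weil--Bott theorem gives
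\begin{equation}\label{eq:bott}
\sum_i(-1)^i\dim H^i(X,\cV(N))^G=[y^0]\,(\Pi\cdot\ch N).
\end{equation}

Let $X_v=\overline{BvB/B}$, and let $\cM_v$ be the left $\mathcal D_X$-module underlying the intersection cohomology Hodge module of $X_v$. It has an exhaustive increasing Hodge filtration by $B$-equivariant coherent sheaves. We denote the graded pieces by $\gr_a\cM_v$. We need four known facts.

\begin{itemize}
\item[(H1)] (Davis--Vilonen \cite[Theorem 1.3]{DV}.) Let $\cM$ be a mixed Hodge module on the flag variety of a connected complex reductive group, and let $\xi$ be a dominant integral weight, possibly singular. Then $F_a\cM\otimes\cL_{\xi-\rho}$ has no higher cohomology, for every $a$. By the long exact sequence, the same holds for $\gr_a\cM\otimes\cL_{\xi-\rho}$.
\item[(H2)] (Saito \cite{Sai90}.) The intersection cohomology Hodge module of a product of varieties is the external product of those of the factors, with the product filtration.
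\item[(H3)] (Saito \cite{Sai91}.) If $\phi:\widetilde X_v\to X_v$ is a resolution of singularities, the lowest nonzero Hodge piece of $\cM_v$ is canonically $\phi_*\omega_{\widetilde X_v}\otimes\omega_X^{-1}$.
\item[(H4)] (\cite{BB,BK}; see \cite[Chapter 12]{HTT}.) For dominant $\xi$,
\[
\Pi\cdot\ch\Gamma(X,\cM_v\otimes\cL_{\xi-\rho})=\sum_{x\le v}(-1)^{\ell(v)-\ell(x)}P_{x,v}(1)\,y^{x\xi+\rho}.
\]
\end{itemize}

The next lemma is a form of the well-known description of atoms by canonical sheaves of Schubert varieties.

\begin{lemma}\label{lem:lowest}
Write $\gamma=u\lambda$, with $\lambda$ dominant and $u$ of minimal length. Let $\mathcal F$ be the lowest nonzero Hodge piece of $\cM_u$, and put $Q=\Gamma(X,\mathcal F\otimes\cL_{\lambda-\rho})$. Then $\ch Q=y^\rho\cA_\gamma(y)$.
\end{lemma}

\begin{proof}
Let $\phi:\widetilde X_u\to X_u$ be the Bott--Samelson resolution for a reduced word $s_{j_1}\cdots s_{j_r}$. By (H3),
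\[
\mathcal F\otimes\cL_{\lambda-\rho}=\phi_*\bigl(\omega_{\widetilde X_u}\otimes\phi^*\cL_{\lambda+\rho}\bigr).
\]
By (H1) and Grauert--Riemenschneider vanishing, $\ch Q$ is the equivariant Euler characteristic of $\omega_{\widetilde X_u}\otimes\phi^*\cL_{\lambda+\rho}$.

The variety $\widetilde X_u$ is a tower of $\mathbb P^1$-bundles. At the step labeled $j$, the relative canonical bundle contributes the factor $y_{j+1}/y_j$, and pushing forward applies $\pi_j$. So
\[
\ch Q=\pi_{j_1}\frac{y_{j_1+1}}{y_{j_1}}\cdots\pi_{j_r}\frac{y_{j_r+1}}{y_{j_r}}\,y^{\lambda+\rho},
\]
where each operator acts on everything to its right. The definition of $\pi_j$ gives
\[
\pi_j\Bigl(\frac{y_{j+1}}{y_j}\,y^\rho F\Bigr)=y^\rho\,y_{j+1}\frac{F-s_jF}{y_j-y_{j+1}}=y^\rho(\pi_j-1)F.
\]
Applying this $r$ times proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:atom}]
The sum is zero unless $\sum\nu_i=\sum\mu_i+\sum\gamma_i$. When this equality holds, imposing $y_1\cdots y_n=1$ does not change it.

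Take $u,\lambda,\mathcal F,Q$ as in Lemma \ref{lem:lowest}. Put $\nu^*=-w_0\nu$ and $v=(w_0w)^{-1}$, and let
\[
L_a=\Gamma(X,\gr_a\cM_v\otimes\cL_{\nu^*-\rho}),\qquad
N_a=\CC_{2\rho-\mu}\otimes L_a\otimes Q .
\]
These are finite-dimensional $B$-modules. We claim that $\cV(N_a)$ has no higher cohomology.

Identify $X^3$ with $G\times^B(X\times X)$, fibered over the first factor. Let $\mathcal N$ be the intersection cohomology Hodge module of the subvariety $G\times^B(X_v\times X_u)$. The fibration is locally trivial. By (H2), the associated graded sheaf of $\mathcal N$ is therefore the direct sum, as an $\cO_{X^3}$-module, of the equivariant sheaves induced from the sheaves $\gr_a\cM_v\boxtimes\gr_b\cM_u$. Let $\mathcal G_a$ be the summand induced from $\gr_a\cM_v\boxtimes\mathcal F$.

The variety $X^3$ is the flag variety of $G^3$. Since $\mu$ is strictly decreasing, the weight $(\mu-\rho,\nu^*,\lambda)$ is dominant. So (H1) applies to $\mathcal N$, and it shows that the direct summand
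\[
\mathcal G_a\otimes\bigl(\cL_{\mu-2\rho}\boxtimes\cL_{\nu^*-\rho}\boxtimes\cL_{\lambda-\rho}\bigr)
\]
has no higher cohomology. Push this sheaf forward to the first factor. The higher direct images vanish, by (H1) for $X$ and the K\"unneth formula, and the direct image is $\cV(N_a)$. This proves the claim.

By \eqref{eq:bott}, it follows that $[y^0](\Pi\cdot\ch N_a)\ge0$ for every $a$. By (H1),
\[
\sum_a\ch L_a=\ch\Gamma(X,\cM_v\otimes\cL_{\nu^*-\rho}).
\]
The weight multiplicities on the right are finite, so only finitely many $a$ contribute to the constant term. Summing over $a$, and using (H4) and Lemma \ref{lem:lowest}, we obtain
\[
0\le[y^0]\Bigl(y^{\mu-2\rho}\cdot y^\rho\cA_\gamma(y)\cdot\sum_{x\le v}(-1)^{\ell(v)-\ell(x)}P_{x,v}(1)\,y^{x\nu^*+\rho}\Bigr).
\]
Substitute $x=(w_0t)^{-1}$. Then $x\le v$ means $t\ge w$, we have $x\nu^*=-\nu^t$, and the coefficient $(-1)^{\ell(v)-\ell(x)}P_{x,v}(1)$ is $c_{w,t}$. This is \eqref{eq:atom}.
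\end{proof}

\subsection{Key positivity}

\begin{proof}[Proof of Theorem \ref{thm:key}]
\textit{Case 1:} $f_i=i$ for all $i$. Lascoux's nonsymmetric Cauchy identity \cite{Las} states that
\[
\prod_{i+j\le n+1}\frac1{1-z_ix_j}=\sum_{\alpha\in\NN^n}\cA_{w_0\alpha}(z)\,\kappa_\alpha(x).
\]
The substitution $z_i=y_{n+1-i}^{-1}$ takes $z^\xi$ to $y^{-w_0\xi}$ and $\pi_j$ to $\pi_{n-j}$. It gives
\[
\prod_{j\le i}\frac1{1-x_j/y_i}=\sum_{\alpha\in\NN^n}\cA_{-\alpha}(y)\,\kappa_\alpha(x).
\]
The coefficient of $y^{\nu^t-\mu}$ on the left is $\prod_ih_{\mu_i-\nu_{t(i)}}(x_1,\ldots,x_i)$. So the coefficient of $\kappa_\alpha$ in $\Imm_w(A^f_{\mu,\nu})$ is the left side of \eqref{eq:atom} for $\gamma=-\alpha$. It is nonnegative by Proposition \ref{prop:atom}.

\textit{Case 2:} $f_i\ge i$ for all $i$. Start from the flag $(1,\ldots,n)$. Raise its last entry to $f_n$ in unit steps, then the previous entry to $f_{n-1}$, and so on. When an entry is raised from $j$ to $j+1$, no other entry equals $j$. So all other rows of the matrix are symmetric in $x_j$ and $x_{j+1}$. Since
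\[
\pi_jh_r(x_1,\ldots,x_j)=h_r(x_1,\ldots,x_{j+1}),
\]
the step applies $\pi_j$ to the immanant. This preserves key positivity.

\textit{Case 3:} $f$ is arbitrary. Apply Case 2 to the flag $(f_1+n,\ldots,f_n+n)$. Then set $x_1=0$ and rename $x_{i+1}$ as $x_i$, and do this $n$ times in all. The result is $\Imm_w(A^f_{\mu,\nu})$. By Kohnert's rule \cite{Koh}, each such operation sends $\kappa_\alpha$ to $0$ if $\alpha_1>0$, and to $\kappa_{(\alpha_2,\alpha_3,\ldots)}$ if $\alpha_1=0$. So it also preserves key positivity.
\end{proof}

\begin{cor}
If $\mu$ is strictly decreasing, a product of any number of complementary minors of $A^f_{\mu,\nu}$ is key positive.
\end{cor}

\begin{proof}
As in Corollary \ref{cor:minors}, such a product is a nonnegative combination of Kazhdan--Lusztig immanants. Now apply Theorem \ref{thm:key}.
\end{proof}

\end{document}
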